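# A short proof for sorting with adversarial comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trevisan proved that $n$ items can be sorted with error 4 against an adaptive adversarial comparator, with high probability, using $O(n\log^2 n)$ comparisons in $O(\log n)$ rounds. We give a one-page proof based on a variant of sample sort and a single tail bound. The proof gives error 3, which answers a question of Trevisan, and it works for any number of rounds. A separate short argument shows that any error below 3 requires $\Omega(n^{3/2})$ comparisons.

## 1. Introduction

### The model

We use the model of Ajtai, Feldman, Hassidim and Nelson [2]. There are $n\ge 2$ items with fixed, unknown real values. We use the same letter for an item and its value.

A comparison of two items declares a winner. If the values differ by more than 1, the larger item wins. Otherwise an *adaptive adversary* chooses the winner. The adversary knows the values and everything that has happened so far, including the algorithm's past random choices. A *round* is a batch of comparisons, all chosen before any of them is answered.

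An ordering has **error $c$**, or is a *$c$-approximate sorting*, if $y$ precedes $x$ whenever $x>y+c$. *Selection with error $c$* means returning, for a given $i$, the $i$-th item of some ordering with error $c$.

### Previous results

For each fixed integer $c\ge2$, deterministic sorting with error $c$ takes $\Theta(n^{1+1/2^{c-1}})$ comparisons [2]. In particular, $4n^{3/2}$ comparisons suffice for error 2.

Acharya et al. [1] showed that randomized quicksort has error 2, and that it makes $O(n\log n)$ expected comparisons if the adversary fixes its answers in advance. An adaptive adversary can force it to make quadratically many: when all values are equal, it lets every pivot lose to everything [2].

To my knowledge, the following is the best previous result against an adaptive adversary, and its original proof is the only one in the literature.

> **Theorem (Trevisan [5]).** There is a randomized algorithm that makes $O(n\log^2 n)$ comparisons in $O(\log n)$ rounds and returns an ordering with error 4 with probability greater than $1-1/n^2$.

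Trevisan also gives two randomized selection algorithms. One has error 4 and makes $O(n\log n)$ comparisons. The other has error 202 and makes $n^{1+O(1/d)}d\log n$ comparisons in $d+O(\log d)$ rounds, using AKS-based sorting networks. He asks whether sorting or selection with error 3 is possible in near-linear time [5, Section 7].

### What is new

**Theorem 1.** *For all integers $n,b\ge2$, there is a randomized algorithm that always uses at most $\lceil\log_b n\rceil$ rounds of $O(b^2n\log n)$ comparisons each, and returns an ordering with error 3 with probability greater than $1-1/n^2$.*

The case $b=2$ is Trevisan's theorem, with the error reduced from 4 to 3.

The proof in [5] builds a balanced two-way partition in three phases. It first tries random pivots. If they fail, it deduces that there is a dense cluster of values on one side, and uses the cluster to justify a partition by estimated ranks. It then shifts items across the partition to restore balance. Each phase has its own concentration argument, and six failure events must be controlled.

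Our algorithm repeats a single one-round step, with no pivot search, density case analysis or rebalancing. Its subproblems shrink by a counting argument, whatever the adversary does. Correctness needs one probabilistic fact: random sets of equal size contain about equally many items below a given threshold.

Section 2 contains the entire proof. Section 3 derives consequences for selection and for few rounds. Section 4, which is independent of the rest, shows that the constant 3 is optimal for near-linear sorting.

**Credit.** Bucketing by a random sample is the idea of sample sort, due to Frazer and McKellar [3]. Round-robin tournaments on small random groups are used in [2] and in the shifting phase of [5]. The new step is to compare the two rank estimates that these tools provide, and to recurse only on the items for which they agree.

## 2. Proof of Theorem 1

### Two standard facts

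The *round-robin order* of a set is obtained by comparing all its pairs and listing the items by increasing number of wins, breaking ties arbitrarily.

**Fact A** ([2]). *The round-robin order has error 2.*

*Proof.* Let $x>y+2$. Every item that $y$ beats has value at most $y+1$, so $x$ beats it too. Since $x$ also beats $y$, it has more wins than $y$. ∎

**Fact B** (Hoeffding's inequality [4, Theorems 1 and 4]). *Let $A\subseteq X$ be finite sets, and let $G$ be a uniformly random $k$-element subset of $X$. Then for $t>0$,*
$$\Pr\Big[\,\big|\,|G\cap A|-k|A|/|X|\,\big|\ge t\,\Big]\le 2e^{-2t^2/k}.$$

### The algorithm

Put
$$\Delta=\lceil 48\,b\ln n\rceil,\qquad k=4b\Delta .$$
These parameters stay fixed throughout the recursion.

> **Sort($X$).** Let $m=|X|$. If $m\le k$, return the round-robin order of $X$. Otherwise:
>
> 1. Shuffle $X$ uniformly at random. Cut it into $\lceil m/k\rceil$ consecutive *groups* of exactly $k$ items, wrapping around to complete the last group. Let $S$ be the first group.
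>
> 2. In one round, compute two numbers for every item $x$:
>    - $w(x)$, its number of wins when compared with each item of $S\setminus\{x\}$;
>    - $r(x)\in\{1,\dots,k\}$, its position in the round-robin order of the first group containing it.
>
> 3. For $j=0,1,\dots,k$ in turn, output the *bucket* $\{x:w(x)=j\}$ in three parts:
>    - the *front*, where $r(x)\le j-\Delta$, in any order;
>    - the *middle*, where $j-\Delta<r(x)\le j+\Delta$, **sorted recursively**;
>    - the *back*, where $r(x)>j+\Delta$, in any order.

All recursive calls at the same depth run in parallel.

Both $w$ and $r$ estimate an item's rank on a scale from $0$ to $k$. The adversary may be able to give all items the same $w$. It cannot give many items the same $r$, because each group uses each position only once.

### Cost

A call with $m>k$ has at most $2m/k$ groups. Each group contributes at most $2\Delta$ items to any one middle, so every middle has at most
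$$2\Delta\cdot 2m/k=m/b$$
items. Hence a call in round $t$ has at most $n/b^{t-1}$ items. For $t=\lceil\log_b n\rceil$ this is at most $b\le k$, so the recursion ends by that round.

A call on $m$ items makes at most $mk+(2m/k)\binom k2\le 2mk$ comparisons. The bound $2mk$ also holds when $m\le k$. Calls in the same round have disjoint inputs, so each round makes at most $2nk=O(b^2n\log n)$ comparisons.

### Correctness

Fix two items with $x>y+3$. There are fewer than $n^2$ such pairs, so it suffices to show that $y$ precedes $x$ with probability at least $1-n^{-4}$. The calls whose input contains both $x$ and $y$ form a chain of length at most $\lceil\log_b n\rceil\le n$.

**The groups look alike.** Write $N_G(v)$ for the number of items of $G$ with value at most $v$. We claim that, with probability at least $1-n^{-4}$, every call in the chain with $m>k$ satisfies
$$|N_G(v)-N_S(v)|\le\Delta\qquad\text{for all groups $G$ and both } v\in\{y+1,\,y+2\}.\tag{1}$$

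Condition on everything that happens before the call's shuffle. This fixes $X$, and each group, including $S$, is then a uniformly random $k$-element subset of $X$. The counts $N_G(v)$ do not depend on the adversary's answers. By Fact B, each count is within $\Delta/2$ of $kN_X(v)/m$, except with probability at most
$$2e^{-\Delta^2/(2k)}=2e^{-\Delta/(8b)}\le 2n^{-6}.$$
There are two thresholds and at most $2m/k\le n/4$ groups, so (1) fails with probability at most $n^{-5}$. A union bound along the chain proves the claim.

**The pair is ordered correctly.** Consider the last call in the chain, which decides the order of $x$ and $y$. If $m\le k$, Fact A puts $y$ first. So assume that $m>k$ and that (1) holds.

Item $y$ can beat only items of value at most $y+1$, while $x$ beats every item of value at most $y+2$. Therefore
$$w(y)\le N_S(y+1)\le N_S(y+2)\le w(x).$$
If $w(y)<w(x)$, then $y$ is in an earlier bucket and we are done. Otherwise all four numbers are equal, say to $j$.

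Let $G$ and $H$ be the groups that define $r(x)$ and $r(y)$. By Fact A, every item of $G$ with value at most $y+1$ precedes $x$ in the round-robin order of $G$. Likewise, every item of $H$ with value above $y+2$ follows $y$ in the round-robin order of $H$. With (1), this gives
$$r(x)>N_G(y+1)\ge j-\Delta,\qquad r(y)\le N_H(y+2)\le j+\Delta .$$
So $x$ is not in the front of bucket $j$, and $y$ is not in its back. They are not both in the middle, since this is the last call containing both. Hence $y$ precedes $x$. This proves Theorem 1. ∎

## 3. Selection and few rounds

**Corollary 2.** *For every integer $d\ge1$, each of the following can be done in at most $d$ rounds, with error 3 and success probability greater than $1-1/n^2$:*

- *sorting, with $O(d\,n^{1+2/d}\log n)$ comparisons;*
- *selection, with $O(n^{1+2/d}\log n)$ comparisons.*

*Proof.* For sorting, take $b=\lceil n^{1/d}\rceil$ in Theorem 1.

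For selection of position $i$, note that after step 2 the algorithm knows the size of every part, and hence the output positions that each part will occupy. Recurse only into the middle that covers position $i$, if there is one, and return the item placed at position $i$. The cost is at most $2k(n+n/b+n/b^2+\cdots)\le4kn$.

The returned item is the $i$-th output of a full run of Sort in which the adversary answers the skipped calls truthfully. Theorem 1 applies to that run. ∎

Taking $d=\lceil\log_2 n\rceil$ gives selection with $O(n\log n)$ comparisons. Thus both randomized selection results of [5] follow, with error 3 in place of 4 and 202.

## 4. Error 3 is optimal

This section is not needed for Theorem 1. Its adversary extends the one that defeats quicksort: an item that has been compared often gives the same answer to all items that have not.

**Theorem 3.** *Let $c<3$, and consider a randomized algorithm that makes at most $Q=n^{3/2}/100$ comparisons. There are an input with values in $\{0,1,2,3\}$ and an adaptive adversary for which the algorithm fails to achieve error $c$ with probability greater than $1/3$.*

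*Proof.* We construct a random input and a randomized adversary against which the algorithm fails with probability greater than $1/3$. Averaging then gives a fixed input and adversary. The adversary answers repeated comparisons consistently, so we may assume that no comparison is repeated.

**A game without values.** Let $D=\lceil\sqrt n\rceil$. Every item starts *light* and becomes *heavy* immediately after its $D$-th comparison. At that moment a fair coin labels it *strong* or *weak*. Strong items beat light items, and weak items lose to light items. All other comparisons are decided by fair coins.

Run the algorithm in this game. At the end, call a pair $\{x,y\}$ *exposed* if at least one of the following holds:

1. $x$ or $y$ is heavy;
2. $x$ and $y$ were compared;
3. some item $z$ was compared with both, at least once while $z$ was light.

There are at most $2Q/D$ heavy items. An item $z$ that takes part in $q_z$ comparisons accounts for at most $Dq_z$ pairs of the third kind, and $\sum_z q_z\le2Q$. So the number of exposed pairs is at most
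$$\frac{2Qn}{D}+Q+2DQ\le 7Q\sqrt n=0.07\,n^2<\frac13\binom n2 .$$

**Planting the values.** Choose an ordered pair $(x,y)$ of distinct items uniformly at random. Give $x$ value 3 and $y$ value 0. Give every other item $z$ value 1 or 2, uniformly and independently. Play the same game, but use the value of $z$ in place of whichever of the following coins is needed first:

- a coin deciding a comparison of $z$ with $x$ or $y$, in which case $z$ wins exactly when its value is 2;
- the coin labelling $z$, in which case $z$ is strong exactly when its value is 2.

All other coins are fresh. Each value is read at most once, in place of one fair coin. Hence, for every choice of $(x,y)$, the run has the same distribution as in the original game. The run is therefore independent of $(x,y)$. So with probability greater than $\frac23\cdot\frac12=\frac13$, the pair $\{x,y\}$ is not exposed and the algorithm outputs $x$ before $y$.

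**The answers are legal if $\{x,y\}$ is not exposed.** Any answer is legal between items with values in $\{1,2\}$. The items $x$ and $y$ stay light and are never compared with each other. It remains to consider a comparison of another item $z$ with $x$ or $y$.

- If $z$ is light, then since condition 3 fails, this is its only comparison with $x$ or $y$. So the value of $z$ decides the comparison.
- If $z$ is heavy, then since condition 3 fails, it met neither $x$ nor $y$ while light. So the value of $z$ decided its label.

In both cases $z$ wins exactly when its value is 2. This is legal, because a 2 may beat both 0 and 3, and a 1 may lose to both.

Finally, let the adversary follow the game until the game calls for an illegal answer, and answer truthfully from then on. With probability greater than $1/3$, it follows the game to the end and the algorithm puts the value 3 before the value 0. Such an ordering does not have error $c$. ∎

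Together with the error-2 algorithm of [2], this shows that the randomized comparison complexity of sorting with error $c$ against an adaptive adversary is $\Theta(n^{3/2})$ for $2\le c<3$. By Theorem 1, it drops to $O(n\log^2 n)$ at $c=3$.
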